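\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Eigenvalue problem of Hamiltonian systems with indefinite weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hill-type formula of Hu and Wang expresses the product $\prod_j(1-\lambda_j^{-1})$ over the eigenvalues of a Sturm-Liouville system through the monodromy matrix. For a Hamiltonian system $\dot z=J(B+\lambda D)z$ this identity is known to fail in general. We prove that, for every continuous weight $D$ and every real self-adjoint boundary condition, it holds for almost every $B$, the eigenvalues being ordered by modulus. The proof also gives a Weyl law for the complex eigenvalues. The identity holds for every nondegenerate $B$ if $JD$ is nilpotent, which covers Sturm-Liouville systems, or if $D$ is H\"older continuous and $JD$ has imaginary spectrum. The Krein-type trace formula for $\sum_j\lambda_j^{-1}$ follows. Examples show that the spectral condition is sharp, and that for exceptional $B$ the product can diverge.
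\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 34B09, 34L15, 34L20, 30D15

\bigskip
\noindent{\bf Key Words}. Hill-type formula, trace formula, Hamiltonian systems, indefinite weight, Weyl law

\section{Introduction}

Let $\mathcal S(2n)$ be the space of real symmetric $2n\times2n$ matrices, let $\cB=L^1([0,T];\mathcal S(2n))$, and let $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. For $B,D\in\cB$ we study the eigenvalue problem
\begin{equation}\label{sys}
\dot z=J(B(t)+\lambda D(t))z,\qquad (z(0),z(T))\in\Lambda .
\end{equation}
Here $\Lambda$ is (the complexification of) a Lagrangian subspace of $(\R^{2n}\oplus\R^{2n},-\omega_0\oplus\omega_0)$. This includes separated and $S$-periodic boundary conditions. We call $D$ the \emph{weight}. It may be indefinite and singular, so the eigenvalues are complex in general.

Write $\Lambda=\{(U_0c,U_1c):c\in\C^{2n}\}$ with real $2n\times 2n$ matrices satisfying $U_0^TJU_0=U_1^TJU_1$. Let $\ga_\lambda(t)$ be the fundamental solution of (\ref{sys}), and set
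\[
\cM(\lambda)=\ga_\lambda(T)U_0-U_1,\qquad g_B(\lambda)=\det\cM(\lambda).
\]
For a separated condition with Lagrangian frames $Z_0,Z_1$ we take $U_0=(Z_0,0)$ and $U_1=(0,-Z_1)$, so that $g_B(\lambda)=\det(\ga_\lambda(T)Z_0,Z_1)$. The problem is \emph{nondegenerate} if $g_B(0)\ne0$. Its eigenvalues $\lambda_j$, repeated according to algebraic multiplicity, are then the zeros of $g_B$ (Lemma \ref{lem:mult}). By the \emph{Hill-type formula} we mean the identity
\begin{equation}\label{hill}
\lim_{r\to\infty}\prod_{|\lambda_j|<r}\Big(1-\frac{\lambda}{\lambda_j}\Big)
=\det(\ga_\lambda(T)U_0-U_1)\cdot\det(\ga_0(T)U_0-U_1)^{-1},
\end{equation}
with locally uniform convergence in $\lambda\in\C$.

Formulas of this kind go back to Hill and Poincar\'e; see \cite{BT}. Hu and Wang \cite[Theorem 1.1]{HW} proved (\ref{hill}) for Sturm-Liouville systems with separated boundary conditions. There $D=\diag(0_n,-R_1)$, and the product is the Fredholm determinant of a trace class perturbation of the identity. Other boundary conditions for these systems are treated in \cite{HOW1,PW,HOWZ}.

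For a general weight the relevant operator is only Hilbert-Schmidt. Hu, Ou and Wang \cite[Section 1]{HOW1} left open whether the formula for $\sum_j\lambda_j^{-1}$, which is equivalent to (\ref{hill}), extends to Hamiltonian systems. In \cite{HW1,HOW2,HOWZ} the left side of (\ref{hill}) is replaced by a conditional Fredholm determinant, which is a limit of Galerkin determinants. An example in \cite[Section 3.3]{HOW2} shows that this determinant can differ from the product over the eigenvalues. Products ordered by modulus have been evaluated for self-adjoint problems: by Krein for $D\ge0$ (see \cite{GK,HOW1}), and by Agrachev \cite{Ag} and Baranzini \cite{Ba} for second variations in optimal control.

Our main result is that the failure of (\ref{hill}) is exceptional, whatever the spectrum of the weight. Call a linear subspace $\cE\subset\cB$ \emph{locally dense} if, for every interval $I\subset[0,T]$, the elements of $\cE$ vanishing outside $I$ are dense in $L^1(I;\mathcal S(2n))$. Call a Borel probability measure on $\cB$ \emph{admissible} if its null sets are preserved by the translations from some locally dense subspace. For any $B_0\in\cB$, the laws of the following random paths are admissible.
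\begin{itemize}
\item The sum of $B_0$ and a nonzero multiple of Brownian motion in $\mathcal S(2n)$, by the Cameron-Martin theorem.
\item The series $B_0+\sum_kc_k\xi_kE_k$. Here the $E_k$ are smooth and span a locally dense subspace, the $\xi_k$ are independent standard Gaussians, $c_k>0$, and $\sum_kc_k\|E_k\|_{C^k}<\infty$. This perturbation is almost surely $C^\infty$, and the $c_k$ may be as small as we like.
\end{itemize}
Let $\mu_1(t),\dots,\mu_{2n}(t)$ be the eigenvalues of $JD(t)$, and put
\[
W=\frac1\pi\int_0^T\sum_{k=1}^{2n}|\mu_k(t)|\,dt .
\]

\begin{thm}\label{thm:main}
Let $D\in\cB$ be continuous at almost every point, and let $\Lambda$ be arbitrary. There is a Borel set $\mathcal R\subset\cB$ with the following properties.
\begin{itemize}
\item[(i)] For $B\in\mathcal R$ the problem (\ref{sys}) is nondegenerate, the Hill-type formula (\ref{hill}) holds, and
\begin{equation}\label{weyl}
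\#\{j:|\lambda_j|<r\}=Wr+o(r),\qquad r\to\infty .
\end{equation}
\item[(ii)] $\mathbb P(\mathcal R)=1$ for every admissible measure $\mathbb P$.
\item[(iii)] For every $B_0\in\cB$ there is a $C^\infty$ path $E$ such that $B_0+sE\in\mathcal R$ for all real $s$ outside a set of Hausdorff dimension zero.
\end{itemize}
\end{thm}

The angular distribution of the eigenvalues is given in Lemma \ref{lem:crit}. For weights with imaginary spectrum no exceptional set is needed. We say that $D$ is \emph{H\"older in mean} if, for some $\alpha\in(0,1]$,
\[
\int_0^{T-s}|D(t+s)-D(t)|\,dt=O(s^\alpha),\qquad s\to0^+ .
\]
Piecewise H\"older paths and paths of bounded variation have this property.

\begin{thm}\label{thm:all}
Let $D\in\cB$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $JD(t)$ is nilpotent for almost every $t$;
\item[(b)] $JD(t)$ has spectrum in $i\R$ for almost every $t$, and $D$ is H\"older in mean;
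\item[(c)] $D(t)\ge0$ for almost every $t$.
\end{itemize}
Then (\ref{hill}) holds for all $B\in\cB$ and $\Lambda$ for which (\ref{sys}) is nondegenerate. If both (a) and (b) hold, the product converges absolutely.
\end{thm}

\begin{rem}
For a Sturm-Liouville system $(JD)^2=0$, so case (a) contains \cite[Theorem 1.1]{HW}; see Remark \ref{rem:SL}. Case (b) allows indefinite weights and Jordan blocks. Case (c) is classical and is included for completeness.
\end{rem}

As in \cite{HW}, the Hill-type formula yields a Krein-type trace formula. The sums $\sum_j\lambda_j^{-m}$ with $m\ge2$ converge absolutely and were computed in \cite{HOW1,HOW2}. The next theorem treats $m=1$.

\begin{thm}\label{thm:trace}
In the situation of Theorem \ref{thm:main}(i) or of Theorem \ref{thm:all},
\begin{equation}\label{trace}
\lim_{r\to\infty}\sum_{|\lambda_j|<r}\frac1{\lambda_j}
=-\Tr\Big(\cM(0)^{-1}\ga_0(T)\,J\int_0^T\ga_0^T(t)D(t)\ga_0(t)\,dt\;U_0\Big).
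\end{equation}
\end{thm}

These results are sharp in the following sense.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] For a constant weight $D$, (\ref{hill}) holds for all nondegenerate pairs $(B,\Lambda)$ if and only if $JD$ has spectrum in $i\R$.
\item[(ii)] Fix $\Lambda$ and a H\"older continuous $D$. Then $\sum_j|\lambda_j|^{-1}<\infty$ for every nondegenerate $B$ if and only if $JD(t)$ is nilpotent for all $t$.
\item[(iii)] There is a nondegenerate problem with $n=2$, real-analytic $B$ and $D$, a separated boundary condition and real eigenvalues, for which $\prod_{|\lambda_j|<r}(1-\lambda_j^{-1})$ has no limit as $r\to\infty$.
\end{itemize}
\end{thm}

By (iii), no correction factor can make (\ref{hill}) valid for all $B$. We do not know whether the regularity assumptions on $D$ in Theorem \ref{thm:main} and Theorem \ref{thm:all}(b) can be dropped.

Two lines of earlier work lie behind Theorem \ref{thm:main}. The principle that random perturbations restore the Weyl law for non-self-adjoint operators is due to Hager and Sj\"ostrand; see \cite{HS}. The closest result is the almost sure Weyl law of Bordeaux Montrieux \cite{BM}. It concerns smooth elliptic systems of order at least two on the circle, with complex Gaussian perturbations, and it has a remainder estimate, which (\ref{weyl}) lacks. The idea of spreading maximal growth through an analytic family by subharmonicity comes from the work of Christiansen \cite{Ch} and Dinh and Vu \cite{DV} on resonances. Their method starts from a member of the family known to have maximal growth. For a general weight no such member is at hand. Our main step, Proposition \ref{prop:finite}, supplies a substitute, using only real Hamiltonian perturbations supported on finitely many short intervals.

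Section \ref{sec2} bounds $g_B$ from above and proves Theorem \ref{thm:all}. Section \ref{sec3} gives the lower bound and proves Theorem \ref{thm:main}. The trace formula is derived in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{thm:sharp} and an explicit identity.

\section{Hill-type formula for weights with imaginary spectrum}\label{sec2}

Throughout, $D$ and $\Lambda$ are fixed, $|\cdot|$ is the operator norm, and $C$ denotes constants independent of $\lambda$. We first identify the multiplicities.

In the nondegenerate case, define a compact operator $\mathcal K$ on $C([0,T];\C^{2n})$ by $\mathcal Kz=w$, where $\dot w=JBw+JDz$ and $(w(0),w(T))\in\Lambda$. Then (\ref{sys}) reads $z=\lambda\mathcal Kz$. The multiplicity of $\lambda_j$ is by definition the algebraic multiplicity of $\mathcal K$ at $1/\lambda_j$.

\begin{lem}\label{lem:mult}
The multiplicity of $\lambda_j$ equals the order of $\lambda_j$ as a zero of $g_B$.
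\end{lem}

\begin{proof}
We have $\mathcal K=V+F$, where
\[
(Vz)(t)=\ga_0(t)\int_0^t\ga_0^{-1}JDz\,ds,\qquad (Fz)(t)=-\ga_0(t)U_0\cM(0)^{-1}(Vz)(T).
\]
The Volterra operator $V$ has no nonzero spectrum, and $F$ has finite rank. By the Weinstein-Aronszajn formula \cite[Chapter IV, \S6]{Ka}, the multiplicity in question is the order of vanishing of $\det(I-\lambda F(I-\lambda V)^{-1})$ at $\lambda_j$. Since $\ga_\lambda=\ga_0+\lambda V\ga_\lambda$, this determinant equals
\[
\det\big(I_{2n}+\cM(0)^{-1}(\ga_\lambda(T)-\ga_0(T))U_0\big)=g_B(\lambda)/g_B(0).\qedhere
\]
\end{proof}

For a $2n\times2n$ matrix $M$, let $\rho(M)$ be the induced operator on the full exterior algebra $\bigwedge^*\C^{2n}$, with its standard inner product. The map $\rho$ is multiplicative, and $|\rho(M)|=\prod_k\max(1,\sigma_k)\ge1$, where $\sigma_k$ are the singular values of $M$. By the Cauchy-Binet formula, $\det(MU_0-U_1)$ is a linear combination of the minors of $M$ of all orders. So there is a linear functional $\ell$ with
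\begin{equation}\label{ell}
\det(MU_0-U_1)=\ell(\rho(M))\quad\text{for all }M .
\end{equation}
By Gronwall's inequality, also for complex symmetric $B$,
\begin{equation}\label{crude}
\log|g_B(\lambda)|\le C(1+\|B\|_{L^1}+|\lambda|),
\end{equation}
with $C$ independent of $B$. In particular $g_B$ is entire of exponential type.

Put $\rho'(X)=\frac{d}{ds}\rho(e^{sX})|_{s=0}$. This is linear in $X$, and $|\rho'(X)|\le2n|X|$. Its eigenvalues are the sums of the subfamilies of the eigenvalues $\mu_k$ of $X$. Hence the largest real part of an eigenvalue of $\lambda\rho'(X)$ is
\[
h(\lambda,X)=\sum_k\max(0,\re\lambda\mu_k).
\]
As $\Tr JD=0$, we have
\[
H(\lambda):=\int_0^Th(\lambda,JD(t))\,dt=\frac12\int_0^T\sum_k|\re\lambda\mu_k(t)|\,dt .
\]
Thus $H$ is \emph{even}, convex and positively homogeneous, and its mean over the unit circle is $W$.

\begin{lem}\label{lem:upper}
For all $B,D\in\cB$ we have $\log|g_B(\lambda)|\le H(\lambda)+o(|\lambda|)$ as $|\lambda|\to\infty$. If $D$ is H\"older in mean with exponent $\alpha$, the error term is $O(|\lambda|^{1-\alpha/(4n)})$.
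\end{lem}

\begin{proof}
Divide $[0,T]$ into $m$ equal intervals. Let $D_m$ be equal on each of them to the average of $D$ there, and put $\delta_m=\|D-D_m\|_{L^1}$. Then $\delta_m\to0$, and $\delta_m=O(m^{-\alpha})$ in the H\"older case. Let $H_m$ be the function $H$ built from $D_m$.

The eigenvalues of two $d\times d$ matrices $X,Y$ can be paired at distance at most $4(|X|+|Y|)^{1-1/d}|X-Y|^{1/d}$ \cite[Theorem VIII.1.5]{Bh}. So H\"older's inequality gives $|H_m(\lambda)-H(\lambda)|\le C|\lambda|\delta_m^{1/(2n)}$.

Let $0<\eps<1$, and let $X$ be the value of $JD_m$ on one of the intervals. Choose a unitary $u$ with $u^{-1}Xu$ upper triangular, and put $G=u\diag(1,\eps,\dots,\eps^{2n-1})$. Then $G^{-1}XG$ differs from its diagonal part $X_0$ by at most $C\eps|X|$. On this interval $G^{-1}J(B+\lambda D)G=\lambda X_0+R(t)$, where
\[
|R|\le C\eps|\lambda||X|+\eps^{1-2n}\big(|B|+|\lambda||D-D_m|\big).
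\]
The operator $\rho'(\lambda X_0)$ is diagonal. Hence the solutions of $\dot w=\rho'(\lambda X_0+R)w$ satisfy $\frac d{dt}|w|\le(h(\lambda,X)+2n|R|)|w|$. Also $|\rho(G)||\rho(G^{-1})|\le\eps^{-4n^2}$. Multiplying over the $m$ intervals, we get
\[
\log|\rho(\ga_\lambda(T))|\le H_m(\lambda)+C\Big(\eps|\lambda|+\eps^{1-2n}(1+|\lambda|\delta_m)+m\log\frac1\eps\Big).
\]
For large $|\lambda|$ take $m=\lfloor|\lambda|^{1/2}\rfloor$ and $\eps=(\delta_m+1/m)^{1/(2n)}$. Then each of the three terms in the bracket is at most $\eps|\lambda|$, and so is $|\lambda|\delta_m^{1/(2n)}$. Now use (\ref{ell}).
\end{proof}

For a function $f$ on $\C$ set $\fm(r,f)=\frac1{2\pi}\int_0^{2\pi}\log|f(re^{i\theta})|\,d\theta$, and define
\[
\tau(B)=\liminf_{r\to\infty}\frac{\fm(r,g_B)}{r}.
\]
Lemma \ref{lem:upper} gives $\tau(B)\le W$. The next lemma shows that equality forces the Hill-type formula. It is a form of the Levin-Pfluger theory of completely regular growth, and we prove it directly.

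\begin{lem}\label{lem:crit}
Let $g_B(0)\ne0$, and put $u_r(\zeta)=r^{-1}\log|g_B(r\zeta)|$.
\begin{itemize}
\item[(1)] If $\tau(B)=W$, then $u_r\to H$ in $L^1_{loc}(\C)$ as $r\to\infty$.
\item[(2)] If $u_r\to H$ in $L^1_{loc}(\C)$, then (\ref{hill}) and (\ref{weyl}) hold. Moreover the measures $\nu_r=r^{-1}\sum_j\delta_{\lambda_j/r}$ converge vaguely to
\[
\nu=\frac1{2\pi}\int_0^T\sum_k|\mu_k(t)|\,\mathfrak l_{\mu_k(t)}\,dt,
\]
where $\mathfrak l_\mu$ is arc length on the line $\re(\zeta\mu)=0$, and terms with $\mu_k(t)=0$ are omitted.
\end{itemize}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:upper}, $\max(u_r-H,0)\to0$ locally uniformly, and $\fm(r,g_B)=Wr+o(r)$. Since $\fm(\cdot,g_B)$ is bounded on bounded intervals, polar coordinates give $\int_{|\zeta|<R}(u_r-H)\,dA\to0$ for every $R$. These two facts prove (1).

(2) We have $\nu_r=\frac1{2\pi}\Delta u_r\to\frac1{2\pi}\Delta H=\nu$. The measure $\nu$ is even, gives no mass to the unit circle, and gives mass $W$ to the unit disc. This proves (\ref{weyl}).

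Let $a=g_B'(0)/g_B(0)$. Let $\chi$ be a smooth radial function, supported in the unit disc and equal to $1$ near $0$. On $\C\setminus\{0\}$ the function $\psi=\Delta(\chi(\zeta)/\zeta)$ is smooth, odd and compactly supported. Near $0$ we have $u_r(\zeta)=u_r(0)+\re(a\zeta)+O(|\zeta|^2)$. Apply Green's formula to $u_r$ and $\chi/\zeta$ outside a small disc, and shrink the disc to $0$. This gives
\[
a+\sum_j\frac{\chi(\lambda_j/r)}{\lambda_j}=\frac1{2\pi}\int u_r\psi\,dA\longrightarrow\frac1{2\pi}\int H\psi\,dA=0,
\]
because $H$ is even. The properties of $\nu$ also give
\[
\sum_{|\lambda_j|<r}\frac{1-\chi(\lambda_j/r)}{\lambda_j}=\int_{|\zeta|<1}\frac{1-\chi}{\zeta}\,d\nu_r\longrightarrow\int_{|\zeta|<1}\frac{1-\chi}{\zeta}\,d\nu=0 .
\]
Hence $\sum_{|\lambda_j|<r}\lambda_j^{-1}\to-a$. Inserting this into the Hadamard factorization
\[
g_B(\lambda)=g_B(0)e^{a\lambda}\prod_j(1-\lambda/\lambda_j)e^{\lambda/\lambda_j}
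\]
yields (\ref{hill}).
\end{proof}

We also need the theorem of Cartwright and Levinson \cite[Lectures 17 and 18]{Le}.

\begin{lem}\label{lem:cart}
Let $f$ be entire of exponential type, with $f(0)\ne0$ and zeros $\lambda_j$. Suppose that $\int_\R(1+x^2)^{-1}\log^+|f(x)|\,dx<\infty$. Then, for some real $c$,
\[
f(\lambda)=f(0)e^{ic\lambda}\lim_{r\to\infty}\prod_{|\lambda_j|<r}(1-\lambda/\lambda_j)
\]
locally uniformly. If $f$ is real on $\R$, then $c=0$.
\end{lem}

The last assertion follows by differentiating at $0$, since the zeros of a real function are symmetric about $\R$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
In case (a), $W=0$ and $\fm(r,g_B)\ge\log|g_B(0)|$. So $\tau(B)=W$, and Lemma \ref{lem:crit} applies.

In case (b), $H$ vanishes on $\R$. Lemma \ref{lem:upper} gives $\log^+|g_B(x)|=O(|x|^{1-\alpha/(4n)})$ for real $x$. Since $g_B$ is real on $\R$, Lemma \ref{lem:cart} applies. If (a) holds too, then $H\equiv0$ and $g_B$ has order less than $1$, so $\sum_j|\lambda_j|^{-1}<\infty$.

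In case (c), let $P_\pm$ be the orthogonal projections onto the eigenspaces of $-iJ$ for the eigenvalues $\pm1$, and write $z_\pm=P_\pm z$. Every solution of the differential equation satisfies
\[
\frac d{dt}\big(|z_+|^2-|z_-|^2\big)=-2\im\lambda\;z^*Dz .
\]
So for $\im\lambda>0$ the block $\ga_{--}$ of $\ga_\lambda(T)$ is invertible, and the map $(z_+(0),z_-(T))\mapsto(z_+(T),z_-(0))$ is a contraction, holomorphic in $\lambda$. One of its blocks is $\ga_{--}^{-1}$. The entries of $\ga_\lambda(T)$ are polynomials in its entries, divided by $\det\ga_{--}^{-1}$. Hence $g_B$ is a quotient of bounded holomorphic functions in the upper half plane. Its logarithmic integral is therefore finite, and Lemma \ref{lem:cart} applies.
\end{proof}

\begin{rem}\label{rem:SL}
For the Sturm-Liouville problem $(A+\lambda R_1)y=0$ of \cite{HW} we have $z=(x,y)$ and $D=\diag(0_n,-R_1)$. The operator $\mathcal K$ factors through $z\mapsto R_1y$, and the product of the two factors in the other order is $-R_1A^{-1}$. So our multiplicities agree with those of \cite{HW}. The substitution $x=|\lambda|^{1/2}\tilde x$ shows that $g_B$ has order at most $1/2$. Thus the product converges absolutely, even for integrable $B$ and $R_1$.
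\end{rem}

\section{Hill-type formula for arbitrary weights}\label{sec3}

In this section $D$ is continuous at almost every point. By Lemma \ref{lem:crit}, we must show that $\tau(B)=W$ for almost every $B$. For an interval $I$ with endpoints $a<b$ we write $\ga^B_\lambda(I)=\ga_\lambda(b)\ga_\lambda(a)^{-1}$.

We first obtain nearly maximal growth on intervals where $D$ is nearly constant. We then perturb $B$ in the gaps between these intervals, so that the growth rates add up. Finally we pass from finitely many perturbations to almost all of them.

\begin{lem}\label{lem:local}
Given $B\in\cB$ and $\eps>0$, there is a partition of $[0,T]$ into consecutive intervals $I_0,I_1',I_1,\dots,I_p',I_p$ of positive length such that $\sum_{k=0}^p\int_{I_k}|D|\,dt<\eps$ and, for every $|\zeta|=1$,
\[
\liminf_{r\to\infty}\frac1r\sum_{k=1}^p\log|\rho(\ga^B_{r\zeta}(I_k'))|\ge H(\zeta)-(T+2n)\eps .
\]
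\end{lem}

\begin{proof}
Put $Y(t)=\rho'(\ga_0^{-1}JD\ga_0)(t)$. Then $\Phi=\rho(\ga_0^{-1}\ga_\lambda)$ solves $\dot\Phi=\lambda Y\Phi$, and $h(\zeta,JD(t))$ is the largest real part of an eigenvalue of $\zeta Y(t)$. Let $t_0\in(0,T)$ be a point of continuity of $D$. We claim that all sufficiently short closed intervals $I=[a,b]$ containing $t_0$ satisfy
\begin{equation}\label{short}
\liminf_{r\to\infty}\frac1r\log|\rho(\ga^B_{r\zeta}(I))|\ge\int_I\big(h(\zeta,JD(t))-\eps\big)\,dt\quad\text{for all }|\zeta|=1 .
\end{equation}

By compactness of the circle it suffices to treat $\zeta$ near a fixed $\zeta_0$. Let $h_0=h(\zeta_0,JD(t_0))$. Choose $\beta\in(h_0-\eps/2,h_0)$ which is not the real part of an eigenvalue of $\zeta_0Y(t_0)$. Then $L=\zeta_0Y(t_0)-\beta$ has no imaginary eigenvalue, and it has an eigenvalue with positive real part. Solving Lyapunov's equation separately on its stable and unstable subspaces, we find a Hermitian $Q$ with $QL+L^*Q>0$ and a vector $v$ with $v^*Qv>0$.

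For $(\zeta,t)$ near $(\zeta_0,t_0)$, the inequality $QL+L^*Q>0$ persists with $\zeta Y(t)-\beta$ in place of $L$, and also $\beta>h(\zeta,JD(t))-\eps$. If $\dot w=r\zeta Yw$ and $w(a)=v$, then $q=w^*Qw$ satisfies $\dot q\ge2r\beta q$ on $I$. So $|w(b)|\ge ce^{r\beta(b-a)}$, with $c>0$ independent of $r$. As $\ga_0$ does not depend on $r$, this proves (\ref{short}).

By Vitali's covering theorem, there are finitely many disjoint closed intervals $I_k'\subset(0,T)$ satisfying (\ref{short}) such that the integral of $|D|$ over their complement is less than $\eps$. Add the inequalities (\ref{short}), and use $h(\zeta,JD)\le2n|D|$ on the complement.
\end{proof}

Let $\fA$ be the complex linear span of $\rho(\Sp(2n,\R))$. It is an algebra, whose dimension $d$ depends only on $n$. A holomorphic function on the connected group $\Sp(2n,\C)$ that vanishes on $\Sp(2n,\R)$ vanishes identically. Hence $\rho(\Sp(2n,\C))\subset\fA$. The self-adjointness of the boundary condition enters through the next lemma.

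\begin{lem}\label{lem:align}
There is $c>0$ such that, for any $M_1,\dots,M_p\in\Sp(2n,\C)$, one can find $X_0,\dots,X_p\in\fA$ with $|X_k|\le1$ and
\[
\big|\ell\big(X_p\,\rho(M_p)\,X_{p-1}\cdots X_1\,\rho(M_1)\,X_0\big)\big|=c\prod_{k=1}^p|\rho(M_k)| .
\]
In particular, $\ell$ does not vanish identically on $\fA$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the line spanned by $e_1\wedge\dots\wedge e_n$, and let $A_s=\diag(sI_n,s^{-1}I_n)$. Then $\Pi=\lim_{s\to\infty}s^{-n}\rho(A_s)$ belongs to $\fA$. The matrix
\[
\kappa=\frac1{\sqrt2}\begin{pmatrix}I_n&-iI_n\\-iI_n&I_n\end{pmatrix}
\]
is unitary and symplectic, and $\kappa A_s\kappa^{-1}=sP_++s^{-1}P_-$, with $P_\pm$ as in Section \ref{sec2}. Since $\det(s^{-1}P_++P_-)=s^{-n}$, (\ref{ell}) gives
\begin{align*}
\ell\big(\rho(\kappa)\Pi\rho(\kappa)^{-1}\big)
&=\lim_{s\to\infty}\det\Big((s^{-1}P_++P_-)\big((sP_++s^{-1}P_-)U_0-U_1\big)\Big)\\
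&=\det(P_+U_0-P_-U_1).
\end{align*}
Let $c$ be the modulus of this number. If $(P_+U_0-P_-U_1)v=0$, then $P_+U_0v=P_-U_1v=0$. The identity $(U_0v)^*(-iJ)U_0v=(U_1v)^*(-iJ)U_1v$ then reads $-|U_0v|^2=|U_1v|^2$. Hence $v=0$, and so $c>0$.

By the Cartan decomposition \cite[Theorem 7.39]{Kn}, $M_k=u_ka_kv_k$, where $u_k,v_k$ are unitary and symplectic, and $a_k$ has the form $\diag(\sigma_1,\dots,\sigma_n,\sigma_1^{-1},\dots,\sigma_n^{-1})$ with all $\sigma_i\ge1$. Then $\Pi\rho(a_k)\Pi=|\rho(M_k)|\,\Pi$. Put $u_0=\kappa$, $v_{p+1}=\kappa^{-1}$ and
\[
X_k=\rho(v_{k+1})^{-1}\,\Pi\,\rho(u_k)^{-1},\qquad 0\le k\le p .
\]
The product in the statement becomes $\prod_k|\rho(M_k)|\cdot\rho(\kappa)\Pi\rho(\kappa)^{-1}$.
\end{proof}

The operators $X_k$ will depend on $\lambda$ and are not transfer matrices. We therefore expand them in transfer matrices of a fixed finite family of real perturbations. From now on $\cE$ is a locally dense subspace of $\cB$.

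\begin{lem}\label{lem:gap}
Let $B\in\cB$ and let $I$ be an interval. There are $E_1,\dots,E_d\in\cE$ vanishing outside $I$, and an entire function $\omega$ with $\omega(0)\ne0$, with the following property. Whenever $\omega(\lambda)\ne0$, every $X\in\fA$ with $|X|\le1$ can be written as
\[
X=\sum_{i=1}^dc_i\,\rho(\ga_\lambda^{B+E_i}(I)),\qquad
\sum_{i=1}^d|c_i|\le\frac{C}{|\omega(\lambda)|}\exp\Big(2nd\,|\lambda|\int_I|D|\,dt\Big).
\]
\end{lem}

\begin{proof}
Every element of $\Sp(2n,\R)$ is the endpoint of a smooth symplectic path starting at the identity. So it equals $\ga_0^{\tilde B}(I)$ for some $\tilde B\in\cB$. The transfer matrix depends continuously on the coefficient in $L^1(I)$. Hence the matrices $\ga_0^{B+E}(I)$, with $E\in\cE$ vanishing outside $I$, are dense in $\Sp(2n,\R)$.

We can thus choose $E_1,\dots,E_d$ so that the operators $\Phi_i(\lambda)=\rho(\ga_\lambda^{B+E_i}(I))\in\fA$ form a basis of $\fA$ at $\lambda=0$. Let $\omega(\lambda)$ be the determinant of their coordinates in this basis. Gronwall's inequality gives $|\Phi_i(\lambda)|\le C\exp(2n|\lambda|\int_I|D|)$, and Cramer's rule finishes the proof.
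\end{proof}

\begin{prop}\label{prop:finite}
For every $B\in\cB$ and $\eta>0$ there is a finite set $\mathcal F\subset\cE$ such that
\[
\liminf_{r\to\infty}\frac1r\,\fm\Big(r,\max_{E\in\mathcal F}|g_{B+E}|\Big)\ge W-\eta .
\]
\end{prop}

\begin{proof}
Take the partition of Lemma \ref{lem:local}, and put $M_k(\lambda)=\ga^B_\lambda(I_k')$. Apply Lemma \ref{lem:gap} to each $I_k$, obtaining $E_{k,i}$, $\Phi_{k,i}$ and $\omega_k$. Let $\mathcal F$ consist of the sums $E=E_{0,i_0}+\dots+E_{p,i_p}$. Such a sum vanishes on every $I_k'$, so
\[
g_{B+E}(\lambda)=\ell\big(\Phi_{p,i_p}\,\rho(M_p)\,\Phi_{p-1,i_{p-1}}\cdots\rho(M_1)\,\Phi_{0,i_0}\big).
\]
Fix $\lambda$ at which no $\omega_k$ vanishes. Choose $X_0,\dots,X_p$ by Lemma \ref{lem:align}, and expand each $X_k$ by Lemma \ref{lem:gap}. By multilinearity,
\[
\prod_{k=1}^p|\rho(M_k(\lambda))|\le C\,e^{2nd\eps|\lambda|}\,\prod_{k=0}^p|\omega_k(\lambda)|^{-1}\,\max_{E\in\mathcal F}|g_{B+E}(\lambda)| .
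\]
Take logarithms and average over $|\lambda|=r$. We have $\fm(r,\omega_k)\ge\log|\omega_k(0)|$. Since $\log|\rho(M_k)|\ge0$, Fatou's lemma and Lemma \ref{lem:local} show that the lower limit in the statement is at least $W-(T+2n+2nd)\eps$. As $d$ depends only on $n$, it remains to take $\eps$ small.
\end{proof}

The size of $\mathcal F$ is not controlled as $\eta\to0$. So the passage to almost every perturbation must lose nothing in the growth rate. This is possible because (\ref{crude}) allows perturbations as large as $|\lambda|$.

\begin{lem}\label{lem:sub}
Let $q>1$ and $A>0$. Let $v_k$ be subharmonic on $\C$, with $v_k(s)\le0$ for $|s|\le q^k$ and $v_k(0)\ge-A$. Then
\[
\liminf_{k\to\infty}\,(v_k(s)-v_k(0))\ge0
\]
for all real $s$ outside a set of Hausdorff dimension zero.
\end{lem}

\begin{proof}
Fix $L>0$, let $s\in[-L,L]$, and let $R=q^k$ be large. On the disc of radius $R$, the Poisson-Jensen formula gives
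\[
-v_k(s)=f_k(s)+\int_{|w|<R}G(s,w)\,d\sigma_k(w),\qquad G(s,w)=\log\Big|\frac{R^2-s\bar w}{R(s-w)}\Big|,
\]
with $f_k\ge0$ harmonic and $\sigma_k\ge0$.

The sum of $f_k$ and the integral over $|w|>\sqrt R$ is nonnegative and harmonic in $|s|<\sqrt R$, and is at most $A$ at $0$. By Harnack's inequality its oscillation on $[-L,L]$ tends to $0$.

For $|w|\le\sqrt R$ we have $G(0,w)\ge\frac12\log R$, so $\sigma_k(\{|w|\le\sqrt R\})\le 2A/(k\log q)$. For these $w$ we also have $G(s,w)-G(0,w)\le\log(2+2L/|s-w|)$. Therefore
\[
v_k(s)-v_k(0)\ge-o(1)-e_k(s),\qquad e_k(s)=\int_{|w|\le\sqrt R}\log\Big(2+\frac{2L}{|s-w|}\Big)d\sigma_k(w).
\]

Suppose that the Borel set $\{s\in[-L,L]:e_k(s)\not\to0\}$ has positive dimension. By Frostman's lemma \cite[Theorem 8.8]{Ma}, it carries a probability measure $\vartheta$ giving mass at most $Ct^\delta$ to every interval of length $t$, for some $\delta>0$. The functions $\log(2+2L/|\cdot-w|)$ are then bounded in $L^2(\vartheta)$ uniformly in $w$. Minkowski's inequality gives $\|e_k\|_{L^2(\vartheta)}\le C/k$. So $\sum_ke_k^2<\infty$ holds $\vartheta$-almost everywhere, a contradiction. Now let $L\to\infty$ through the integers.
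\end{proof}

\begin{prop}\label{prop:spread}
Let $\mathcal L$ be a finite-dimensional affine subspace of $\cB$, and let $B_1,\dots,B_N\in\mathcal L$. Put
\[
\tau^*=\liminf_{r\to\infty}\frac1r\,\fm\big(r,\max_i|g_{B_i}|\big).
\]
Then $\tau(B)\ge\tau^*$ for Lebesgue almost every $B\in\mathcal L$. If $\mathcal L$ is a line, the exceptional set has Hausdorff dimension zero.
\end{prop}

\begin{proof}
We may assume that some $g_{B_i}$ is not identically zero, so that $\tau^*\ge0$. Fix $q>1$ and put $r_k=q^k$. Partition $[0,2\pi)$ into Borel sets $\Theta_{k,i}$, $1\le i\le N$, such that on $\Theta_{k,i}$ the maximum of the numbers $|g_{B_{i'}}(r_ke^{i\theta})|$ is attained at $i'=i$. For real or complex symmetric $B$ put
\[
\Psi_{k,i}(B)=\frac1{2\pi r_k}\int_{\Theta_{k,i}}\log|g_B(r_ke^{i\theta})|\,d\theta .
\]
Then
\begin{equation}\label{sums}
\sum_i\Psi_{k,i}(B)=\frac{\fm(r_k,g_B)}{r_k},\qquad\liminf_{k\to\infty}\sum_i\Psi_{k,i}(B_i)\ge\tau^* .
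\end{equation}
By (\ref{crude}) the numbers $\Psi_{k,i}(B_i)$ are bounded above. By (\ref{sums}) they are then also bounded below.

Fix $i$ and a direction $E$ in $\mathcal L$. Since $g_{B_i+sE}(\lambda)$ is entire in $(s,\lambda)$, the function $s\mapsto\Psi_{k,i}(B_i+sE)$ is subharmonic on $\C$. By (\ref{crude}) it is bounded above on $|s|\le r_k$ by a constant independent of $k$. Subtracting this constant and applying Lemma \ref{lem:sub}, we get
\begin{equation}\label{each}
\liminf_{k\to\infty}\big(\Psi_{k,i}(B)-\Psi_{k,i}(B_i)\big)\ge0
\end{equation}
for all $B$ on the line $B_i+\R E$ outside a set of dimension zero. The set where (\ref{each}) fails is Borel, because $\Psi_{k,i}$ is upper semicontinuous. Polar coordinates centred at $B_i$ show that it is null in $\mathcal L$.

Outside the union of these $N$ exceptional sets, (\ref{sums}) and (\ref{each}) give $\liminf_k\fm(r_k,g_B)/r_k\ge\tau^*$. As $\fm(r,g_B)$ is nondecreasing in $r$, it follows that $\tau(B)\ge\tau^*/q$. Let $q\to1$ along a sequence.
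\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\tau$ is Borel, since $B\mapsto\fm(r,g_B)$ is upper semicontinuous and the lower limit may be taken over integers $r$. Put
\[
\mathcal R_j=\{B\in\cB:\ g_B(0)\ne0,\ \tau(B)\ge W-1/j\},\qquad\mathcal R=\bigcap_{j\ge1}\mathcal R_j .
\]
Part (i) follows from Lemma \ref{lem:crit}.

(ii) Let $\cE$ be a locally dense subspace whose translations preserve the $\mathbb P$-null sets. Since $L^1$ is separable and it suffices to consider intervals with rational endpoints, we may assume that $\cE$ is an increasing union of finite-dimensional subspaces $\cE_m$.

Fix $j$. We claim that for each $B\in\cB$ there is $m$ such that
\begin{equation}\label{prop}
B+E\in\mathcal R_j\quad\text{for Lebesgue almost every }E\in\cE_m .
\end{equation}
By Lemma \ref{lem:gap} with $I=[0,T]$ and $\lambda=0$, and by the last assertion of Lemma \ref{lem:align}, there is $E_*\in\cE$ with $g_{B+E_*}(0)\ne0$. Choose $m$ such that $\cE_m$ contains $E_*$ and the set $\mathcal F$ of Proposition \ref{prop:finite} for $\eta=1/j$. The real-analytic function $E\mapsto g_{B+E}(0)$ is nonzero almost everywhere on $\cE_m$. Proposition \ref{prop:spread} with $\mathcal L=B+\cE_m$ now gives (\ref{prop}).

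Let $\mathcal N_m$ be the Borel set of those $B\notin\mathcal R_j$ that satisfy (\ref{prop}). By the claim, these sets cover $\cB\setminus\mathcal R_j$. Property (\ref{prop}) depends only on the coset $B+\cE_m$, so $\mathcal N_m$ meets each coset in a Lebesgue null set. By Fubini's theorem, $\int_{\cE_m}\mathbb P(\mathcal N_m-E)\,dE=0$. Thus some translate of $\mathcal N_m$ by an element of $\cE$ is $\mathbb P$-null, and hence so is $\mathcal N_m$. Therefore $\mathbb P(\mathcal R_j)=1$ for every $j$.

(iii) Apply (ii) to the Gaussian series in the Introduction. We obtain a smooth $E\ne0$ with $B_0+E\in\mathcal R$. Proposition \ref{prop:spread}, with $N=1$ and $B_1=B_0+E$, gives $\tau(B_0+sE)=W$ outside a set of dimension zero. The entire function $s\mapsto g_{B_0+sE}(0)$ is nonzero at $s=1$, so it has only countably many zeros.
\end{proof}

\section{Trace formula for Hamiltonian systems}\label{sec4}

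\begin{proof}[Proof of Theorem \ref{thm:trace}]
The convergence in (\ref{hill}) is locally uniform, so we may differentiate at $\lambda=0$. This gives
\[
\lim_{r\to\infty}\sum_{|\lambda_j|<r}\frac1{\lambda_j}=-\frac{g_B'(0)}{g_B(0)}=-\Tr\big(\cM(0)^{-1}\cM'(0)\big).
\]
By variation of constants and the identity $\ga_0^{-1}J=J\ga_0^T$,
\[
\cM'(0)=\ga_0(T)\,J\int_0^T\ga_0^T(t)D(t)\ga_0(t)\,dt\;U_0.\qedhere
\]
\end{proof}

For continuous $B,D$ and separated boundary conditions, it is shown in \cite[Section 3.1]{HOW2} that the conditional trace of $D(-J\frac d{dt}-B)^{-1}$ equals $-g_B'(0)/g_B(0)$. Theorem \ref{thm:trace} thus gives a Lidskii-type theorem for this Hilbert-Schmidt operator: for almost every continuous $B$, its conditional trace is the sum of its eigenvalues, taken in order of decreasing modulus.

\section{Examples}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
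(i) Sufficiency is Theorem \ref{thm:all}(b). For the converse we extend the example of \cite[Section 3.3]{HOW2}. Let $\R^{2n}=V^u\oplus V^s\oplus V^c$ be the splitting into the unstable, stable and central subspaces of $JD$, and suppose that $V^u\ne0$. The spaces $V^u$ and $V^s$ are isotropic, and $V^c$ is the symplectic complement of $V^u\oplus V^s$. Choose transversal Lagrangian subspaces $L_0,L_1$ of $V^c$. Take $B=0$ and the boundary condition $z(0)\in V^u\oplus L_0$, $z(T)\in V^s\oplus L_1$. This problem is nondegenerate, and
\[
g_B(\lambda)/g_B(0)=e^{b\lambda}f(\lambda),\qquad b=T\,\Tr(JD|_{V^u})>0,
\]
where $f$ is the corresponding quotient for the problem on $V^c$. The function $f$ is of exponential type, and it is real and polynomially bounded on $\R$. By Lemma \ref{lem:cart} the left side of (\ref{hill}) equals $f(\lambda)$. So (\ref{hill}) fails.

(ii) If $JD(t)$ is nilpotent for all $t$, use Theorem \ref{thm:all}. Otherwise $W>0$, and (\ref{weyl}) gives $\sum_j|\lambda_j|^{-1}=\infty$ for every $B$ in the nonempty set $\mathcal R$.

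(iii) We first realize a prescribed spectrum. Let $f$ be entire, real on $\R$, of exponential type less than $1$, with $f(0)=1$. Put $T=2\pi$ and
\[
\phi(t)=\frac{e^{it}-1}2,\qquad\psi(t)=\frac1{2\pi}\sum_{k\ge0}f^{(k)}(0)e^{-ikt}.
\]
The numbers $f^{(k)}(0)$ decay geometrically, so $\psi$ is real-analytic. Termwise integration gives $\int_0^{2\pi}\psi e^{2\lambda\phi}\,dt=e^{-\lambda}f(\lambda)$.

Identify $\R^2$ with $\C$. Let $A(t)$ be the real matrix of multiplication by $\dot\phi(t)$, and let $S(t)$ be the symmetric matrix of the quadratic form $x\mapsto\re(\psi(t)x^2)$. Take
\[
B=\begin{pmatrix}S&0\\0&0\end{pmatrix},\qquad D=\begin{pmatrix}0&-A^T\\-A&0\end{pmatrix}.
\]
For $z=(x,y)$ the system reads $\dot x=\lambda Ax$, $\dot y=Sx-\lambda A^Ty$. We impose $y(0)=y(2\pi)=0$.

For real $\lambda$, let $X(t)$ be the matrix of multiplication by $e^{\lambda\phi(t)}$. Then $x(t)=X(t)x(0)$, $X(2\pi)=I_2$ and $\frac d{dt}(X^Ty)=X^TSX\,x(0)$. If $y(0)=0$, it follows that $y(2\pi)=Nx(0)$, where $N=\int_0^{2\pi}X^TSX\,dt$ is the matrix of the form $\re(e^{-\lambda}f(\lambda)x^2)$. Hence $\det N=-e^{-2\lambda}f(\lambda)^2$, and by analytic continuation
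\[
g_B(\lambda)/g_B(0)=e^{-2\lambda}f(\lambda)^2\qquad(\lambda\in\C).
\]
The eigenvalues are the zeros of $f$, with doubled multiplicities.

Now let $P(w)=(1-w)(1+w/2)^2=1-\frac34w^2-\frac14w^3$. For an integer $k_0\ge1$ put
\[
f(\lambda)=\prod_{k\ge k_0}P(\lambda/4^k)^{4^{k-k_0}} .
\]
The product converges locally uniformly. Since $\log|P(w)|\le C\min(|w|^2,|w|^{1/2})$, splitting the sum at $4^k=|\lambda|$ gives $\log|f(\lambda)|\le C'4^{-k_0}|\lambda|$, with $C'$ independent of $k_0$. So $f$ has type less than $1$ for large $k_0$. Its zeros are the real numbers $4^k$ and $-2\cdot4^k$, $k\ge k_0$.

Along $r=3\cdot4^k$, the product $\prod_{|\lambda_j|<r}(1-\lambda_j^{-1})$ tends to $f(1)^2\ne0$. Along $r=\frac32\cdot4^k$ it tends to $f(1)^2\exp(-2\cdot4^{-k_0})$. So it has no limit.
\end{proof}

We close by showing how a small perturbation repairs the counterexample of \cite{HOW2}. Let $n=1$, $T=1$, $D=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $B=bI_2$ with $b$ real. Take the separated condition with frames $Z_0=(1,0)^T$ and $Z_1=(0,1)^T$. Then $H(\lambda)=|\re\lambda|$, and
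\[
g_B(\lambda)=\cosh\xi-\lambda\,\frac{\sinh\xi}{\xi}
=\frac12\Big(1-\frac\lambda\xi\Big)e^{\xi}+\frac12\Big(1+\frac\lambda\xi\Big)e^{-\xi},\qquad\xi^2=\lambda^2-b^2 .
\]
For $b=0$ we get $g_B(\lambda)=e^{-\lambda}$. There are no eigenvalues, and (\ref{hill}) fails.

Let $b\ne0$ and $\cos b\ne0$. For the branch $\xi\sim\lambda$ we have $1-\lambda/\xi\sim-b^2/(2\lambda^2)$ as $\lambda\to\infty$. So $u_r(\zeta)\to|\re\zeta|$ whenever $\re\zeta\ne0$. The $u_r$ are subharmonic and locally uniformly bounded above, so the convergence also holds in $L^1_{loc}$ \cite[Theorem 4.1.9]{Ho}. By Lemma \ref{lem:crit}(2), the Hill-type formula holds, and the zeros $\lambda_j$ of $g_B$ satisfy
\[
\lim_{r\to\infty}\sum_{|\lambda_j|<r}\frac1{\lambda_j}=\frac{\tan b}{b}.
\]
As $b\to0$, every eigenvalue escapes to infinity, while the sum tends to $1$. This is the conditional trace found in \cite{HOW2} for $b=0$.

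\end{document}
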